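\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pp}{\mathbb{P}^1}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\eu}{\mathcal{E}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\inv}{inv}
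\DeclareMathOperator{\rig}{rig}
\DeclareMathOperator{\Tr}{Tr}

\title{The differential Galois groups of rigid irregular connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rigid irregular connections on the projective line can all be constructed by the Katz--Arinkin algorithm, but their differential Galois groups are known only for special families. Katz showed that a Lie-irreducible confluent hypergeometric connection has a classical Galois group, apart from a few exceptions of small rank. We prove that all rigid irregular connections behave in this way: with finitely many exceptions, the derived identity component of the Galois group acts on each of its irreducible constituents as $\SL_n$, $\Sp_n$, or $\SO_n$. The same holds for any fixed index of rigidity, with no restriction on the slopes or on the number of singular points. We also complete Jakob's classification of rigid irregular $G_2$-connections by showing that the only ones excluded by his hypothesis on slopes are the Airy connections of slope $7/6$.
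\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Rigid connections}
Let $V$ be an irreducible algebraic connection on a dense open subset of the complex projective line, and let $j$ be the inclusion of this subset. The \emph{index of rigidity} of $V$ is
\[
\rig(V)=2-\dim H^1(\pp,j_{!*}\End V).
\]
It depends only on the formal types of $V$ at the singular points. By a theorem of Bloch and Esnault \cite{BE04}, $V$ is determined by these formal types if and only if $\rig(V)=2$, and $V$ is then called \emph{rigid}. Katz \cite{Kat96} showed how to construct all rigid connections with regular singularities from connections of rank one. Arinkin \cite{Ari10} extended the construction to irregular singularities.

The construction uses the Fourier transform, which does not preserve the differential Galois group $G\subset\GL(V)$. It therefore leaves open a basic question:
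\begin{quote}
\emph{Which groups, in which representations, are differential Galois groups of rigid irregular connections?}
\end{quote}

\subsection{Hypergeometric and other special families}
Call $V$ \emph{Lie-irreducible} if the identity component $G^\circ$ acts irreducibly. Beukers and Heckman \cite{BH89} determined the Galois groups of regular singular hypergeometric equations. The confluent case was treated by Katz \cite{Kat87,Kat90} and by Duval and Mitschi \cite{DM89}. For a Lie-irreducible confluent hypergeometric equation, the derived group of $G^\circ$ is $\SL(V)$, $\Sp(V)$, or $\SO(V)$, except in ranks $7$, $8$, and $9$, where groups such as $G_2$ and $\mathrm{Spin}_7$ appear \cite[Chapter 3]{Kat90}. The Galois group is also known for Airy equations \cite{Kat87}, for the Frenkel--Gross connection \cite{FG09}, and for connections with a Coxeter singularity \cite{KS}.

All of these results use a special element of a local Galois group, such as a pseudoreflection, a Coxeter element, or a one-parameter subgroup with very few nonzero weights. Nothing of this kind is available for a general rigid connection.

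\subsection{Rigid irregular connections in general}
We answer the question up to finitely many exceptions. Only a lower bound on the index of rigidity is needed.

\begin{thm}\label{thm:main}
For each $d\ge0$, there is an integer $n_0(d)$ with the following property. Let $V$ be an irreducible irregular connection on an open subset of $\pp$ with $\rig(V)\ge 2-d$. Let $G$ be its differential Galois group, and let $V_0\subset V$ be an irreducible $G^\circ$-submodule. If $\dim V_0>n_0(d)$, then the derived group of $G^\circ$ acts on $V_0$ as $\SL(V_0)$, $\Sp(V_0)$, or $\SO(V_0)$.
\end{thm}

Thus only finitely many other irreducible linear semisimple groups arise from rigid irregular connections. In large rank, the theorem computes the group.

\begin{corollary}\label{cor:main}
Let $V$ be a Lie-irreducible irregular connection of rank $n>\max(n_0(d),2)$ with $\rig(V)\ge2-d$. If $V^*\cong V\otimes L$ for some $L$ of rank one, then the derived group of $G^\circ$ is $\Sp_n$ or $\SO_n$. Otherwise, it is $\SL_n$.
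\end{corollary}

The Galois group of a connection on $\mathbb{A}^1$ is connected. The corollary therefore applies to every irreducible rigid connection on $\mathbb{A}^1$ of large rank. We do not compute $n_0(d)$, and we do not list the exceptions.

Our strategy is to show that a nonclassical Galois group forces $\End V$ to contain a summand with large cohomology. Playing the Euler characteristics of different modules against one another is an idea of Scott \cite{Sco77}. It underlies the work of Guralnick and Thompson on covers of genus zero \cite{GT90} and that of Larsen, Lubotzky, and Marion on triangle groups \cite{LLM14}. The use of a few tensors of degree four to recognize classical groups is in the spirit of Larsen's alternative \cite{Kat04}.

Arguments of this type depend on the fact that a hyperbolic orbifold has Euler characteristic at most $-1/42$. There is no such gap for irregular connections, because slopes can be arbitrarily small. A module of dimension about $N^4$ may then have cohomology of dimension only about $N^2$ (Example~\ref{ex:sharp}), and the theorem depends on the sign of a term of this order. Most of our work goes into determining that sign.

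\subsection{The group $G_2$}
Among the exceptions, $G_2$ has received the most attention. Dettweiler and Reiter \cite{DR10} classified the rigid regular singular connections of rank $7$ with this Galois group. Jakob \cite{Jak20} classified the irregular ones under the hypothesis that every nonzero slope has numerator $1$. We determine what this hypothesis leaves out.

\begin{thm}\label{thm:g2}
Let $V$ be a connection of rank $7$ on an open subset of $\pp$ with differential Galois group $G_2\subset\GL_7$. Suppose that some nonzero slope of $V$ has numerator different from $1$. Then $V$ is rigid if and only if it has exactly one singular point and its largest slope there is $7/6$.
\end{thm}

Such connections exist. Katz's operator $\partial^7-x\partial-\frac12$ is an example \cite[\S2.10]{Kat90}.

\subsection{Organization of the paper}
In \S\ref{s:euler}, we write the Euler characteristic of a connection as the integral of a character against a positive measure. In \S\ref{s:orbifold}, we estimate the mass of this measure away from the identity. The main estimate, which concerns tensor products, is proved in \S\ref{s:tensor}. We deduce Theorem~\ref{thm:main} in \S\ref{s:main} and prove Theorem~\ref{thm:g2} in \S\ref{s:g2}. The proof passes to finite covers and to tensor factors, so in \S\S\ref{s:euler}--\ref{s:main} we allow arbitrary curves and arbitrary singularities.

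\section{Euler characteristics as integrals}\label{s:euler}

\subsection{Formal invariants}
Let $C$ be a smooth connected projective curve of genus $g_C$. Let $G$ be the differential Galois group of a connection on a dense open subset of $C$. We assume that $G$ is reductive, though possibly disconnected, and we fix a maximal compact subgroup $K$. Every representation $M$ of $G$ defines a connection, and we set $h(M)=h_C(M)=\dim H^1(C,j_{!*}M)$.

For $x\in C$, let $\irr_xM$ be the irregularity of $M$ at $x$, and let $\inv_xM$ be the dimension of its space of formal horizontal sections. The Euler--Poincar\'e formula \cite[Theorem 2.9.9]{Kat90} states that
\begin{equation}\label{EP}
h(M)=2\dim M^G+(2g_C-2)\dim M+\sum_xc_x(M),
\end{equation}
where $c_x(M)=\irr_xM+\dim M-\inv_xM$. The function $h$ is additive and nonnegative. A subgroup $G'\subset G$ of finite index determines a cover $C'\to C$ on which the Galois group becomes $G'$. Induction corresponds to direct image, so $h_C(\Ind M)=h_{C'}(M)$ for representations $M$ of $G'$.

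We recall the formal structure at $x$ from \cite[Chapter 3]{vdPS03}. Let $t$ be a local coordinate. An \emph{exponent} is a finite sum $q=\sum a_\delta t^{-\delta}$ over positive rational $\delta$. Its \emph{degree} is the largest $\delta$ that occurs, and $\deg 0=0$. The formal Galois group $S_x\subset G$ is topologically generated by the exponential torus $T_x$ and the formal monodromy $\gamma$. The weights of $T_x$ on $M$ are the exponents of $M$, and their degrees are the slopes of $M$. The sum of the slopes is $\irr_xM$, and $\inv_xM=\dim M^{S_x}$.

The element $\gamma$ normalizes $T_x$ and permutes the exponents by Galois conjugation. It multiplies the coefficient of $t^{-\delta}$ by a root of unity whose order is the denominator of $\delta$. Hence:
\begin{equation}\label{orbit}
\text{\emph{a nonzero coefficient of $t^{-\delta}$ takes at least $1/\delta$ values on a $\gamma$-orbit.}}
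\end{equation}

\subsection{The measure}
Write $\gamma=\gamma_s\gamma_u$ for the Jordan decomposition. The closed subgroup $R_x$ generated by $T_x$ and $\gamma_s$ is reductive, and $\gamma_u$ centralizes it. By the Jacobson--Morozov theorem, $\gamma_u$ is the image of an elementary unipotent matrix under a homomorphism $\phi:\SL_2\to Z_G(R_x)$. Let $K_x$ be a maximal compact subgroup of $R_x$. After conjugation, we may assume that $K_x\phi(\mathrm{SU}_2)\subset K$.

Let $\mu_x$ be the image of the probability measure $dk\,(1+\cos\theta)\frac{d\theta}{2\pi}$ on $K_x\times\mathrm{U}(1)$ under the map $(k,e^{i\theta})\mapsto k\,\phi(\operatorname{diag}(e^{i\theta},e^{-i\theta}))$. Here $dk$ is Haar measure. The number of irreducible summands of an $\SL_2$-module is the sum of the multiplicities of the weights $0$ and $1$. The character $\chi_M$ therefore satisfies
\[
\int\chi_M\,d\mu_x=\inv_xM.
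\]

For $\tau\ge0$, let $T_x^\tau\subset T_x$ be the subtorus cut out by the characters of degree at most $\tau$. Its weights are exponents modulo terms of degree at most $\tau$. Let $\mu_x^\tau$ be the Haar probability measure on its maximal compact subgroup. Then $\int(\dim M-\chi_M)\,d\mu_x^\tau$ is the number of slopes of $M$ exceeding $\tau$. Its integral over $\tau>0$ is $\irr_xM$. Set
\[
m=\sum_x\Big(\mu_x+\int_0^\infty\mu_x^\tau\,d\tau\Big),
\]
omitting the terms for which $S_x$ or $T_x^\tau$ is trivial. This is a finite positive measure on $K$. For a bounded Borel class function $f$, define
\[
\eu(f)=\eu_C(f)=(2g_C-2)f(1)+\int\big(f(1)-f\big)\,dm.
\]
Formula \eqref{EP} becomes
\begin{equation}\label{EPint}
\eu(\chi_M)=h(M)-2\dim M^G.
\end{equation}
For a subgroup $G'$ of finite index, we have
\begin{equation}\label{ind}
\eu_C(\Ind f)=\eu_{C'}(f).
\end{equation}
Indeed, both sides are integrals of $f$ against finite signed measures, and they agree on characters. Finally, if $f(1)=f'(1)=1$ and $0\le\delta\le1$, then positivity of $m$ gives
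\begin{equation}\label{mono}
f\le\delta+(1-\delta)f'\quad\Longrightarrow\quad \eu(f)\ge(1-\delta)\eu(f')-2\delta.
\end{equation}

\begin{lem}\label{lem:powers}
Let $E$ be a representation with $\chi_E\ge0$ on $K$. Let $s$ be its largest slope at $x$, and let $j\ge1$. Then
\[
\int\chi_E(g^j)\,d\mu_x\le\dim E^{T_x}+js\dim E.
\]
If $s=0$, the integral is also at most $2j\inv_xE$.
\end{lem}

\begin{proof}
The trace of $g^j$ is at most the total dimension of the $T_x$-weight spaces that it preserves. Under $\mu_x$, the element $g$ acts on the weights as a uniformly distributed power of $\gamma$. By \eqref{orbit}, $g^j$ fixes a given nonzero weight with probability at most $js$. This proves the first bound.

If $s=0$, then $E$ is a sum of characters of $K_x\times\mathrm U(1)$. Those with trivial $j$th power are determined by their values at $\gamma_s$, so there are at most $j$ of them. Since $\chi_E\ge0$, each has multiplicity at most that of the trivial character, which is at most $\inv_xE$. The second bound follows, because $\mu_x$ is at most twice the image of Haar measure.
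\end{proof}

\section{An orbifold estimate}\label{s:orbifold}

A \emph{Lie-irreducible projective representation} is a homomorphism $G\to\PGL(U)$, with $n=\dim U\ge2$, such that $G^\circ$ preserves no proper nonzero subspace of $U$. The image of $G^\circ$ is then semisimple. The representation $\End U$ is the sum of the scalars and the traceless part $\End_0U$. Put
\[
a_U=\chi_{\End U}/n^2.
\]
If $g\in K$ is represented by a unitary matrix with eigenvalues $z_1,\dots,z_n$, and $\bar z$ denotes their mean, then $a_U(g)=|\bar z|^2\in[0,1]$. By \eqref{EPint},
\begin{equation}\label{scott}
\eu(a_U)=\frac{h(\End U)-2}{n^2}\ge-\frac2{n^2}.
\end{equation}

For $0<\eta\le\frac12$, let $B_\eta\subset K$ be the set of $g$ such that $g-1$ has operator norm less than $\eta$ on $\End U$. Let $b_\eta$ be its characteristic function. Since $1-a_U=\frac1n\sum|z_i-\bar z|^2$, we have
\begin{equation}\label{offball}
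1-a_U\ge\eta^2/(2n)\qquad\text{outside $B_\eta$.}
\end{equation}
Let $e_x\le\infty$ be the order of the image of $S_x$ in $\PGL(U)$, and let $s_x$ be the largest slope of $\End U$ at $x$.

\begin{lem}\label{lem:ball}
We have $\mu_x(B_\eta)\le\max(1/e_x,4\eta)$. If $\tau<s_x$, then $\mu_x^\tau(B_\eta)\le2\eta$.
\end{lem}

\begin{proof}
Let $S$ be a compact group of unitary operators. If the $\eta$-ball about $1$ in $S$ is trivial, its Haar measure is $1/|S|$. Otherwise, the ball contains an element $g$ with an eigenvalue $z\ne1$ such that $|z-1|<\eta$. The powers of $z$ come within $\eta$ of every point of the unit circle. Approximating $\lfloor1/\eta\rfloor$ equally spaced points, we obtain that many powers of $g$ at mutual distance at least $2\eta$. The corresponding translates of the ball are disjoint, so the ball has measure at most $2\eta$.

Apply this to the compact groups supporting $\mu_x$ and $\mu_x^\tau$. If $e_x$ is finite, then $\mu_x$ maps to Haar measure on a group of order $e_x$. If not, it maps to at most twice Haar measure on an infinite group.
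\end{proof}

\begin{prop}\label{prop:orbifold}
Suppose that $0<\kappa\le1/(42n^4)$, or that $0<\kappa\le1/42$ and $\End U$ is regular singular. If $\eta=\kappa/64$, then $\eu(b_\eta)\ge\kappa/2$.
\end{prop}

\begin{proof}
Let $\kappa_U=2g_C-2+\sum_x(1-1/e_x+s_x)$. We first show that $\kappa_U\ge\kappa$.

If $\End U$ is regular singular, its monodromy group is Zariski dense in its Galois group, so it is not virtually solvable. It is a quotient of the orbifold group of signature $(g_C;(e_x)_x)$. This signature is therefore hyperbolic, and $\kappa_U\ge1/42$.

Suppose instead that $s=s_\infty>0$ at some point $\infty$. Then $e_\infty=\infty$, and $s\ge n^{-2}$ by \eqref{orbit}. We have $\kappa_U\ge s$ unless $g_C=0$ and there is at most one other singular point, with finite $e_x$. In this remaining case, $\kappa_U=s-1/e$, where $e$ is that order, or $e=1$ if there is no such point.

Let $\fh$ be the Lie algebra of the image of $G$, and let $r=\dim\fh$. Pull $\fh$ back along the Kummer cover of degree $e$. The result is a connection on $\mathbb A^1$ with slopes at most $es$. At least one slope is zero, since a torus has nonzero invariants in $\fh$. There are no global invariants, so \eqref{EP} gives $0\le es(r-1)-r$. Hence $\kappa_U\ge s/r\ge n^{-4}$.

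The sum of $1+s_x$ over the singular points is at most $2(\kappa_U+2)$. Lemma~\ref{lem:ball} now gives $\eu(b_\eta)\ge\kappa_U-8\eta(\kappa_U+2)\ge\kappa/2$.
\end{proof}

\section{Tensor products and small slopes}\label{s:tensor}

\subsection{A lemma on weights}
Let $q_1,\dots,q_n$ be elements of a torsion-free abelian group. Write $f(y)$ for the multiplicity of $y$ in this list, and set
\[
r(p)=\#\{(a,b)\mid q_a-q_b=p\}.
\]
Then
\begin{equation}\label{defect}
r(0)-r(p)=\tfrac12\sum_y\big(f(y+p)-f(y)\big)^2.
\end{equation}

\begin{lem}\label{lem:weights}
If the $q_a$ are not all equal, then the average of $r(0)-r(q_a-q_b)$ over all $(a,b)$ is at least $n/30$.
\end{lem}

\begin{proof}
Let $F=\max f$, and let $p\ne0$. The function $f$ is integer-valued and finitely supported. Hence each coset of $\Z p$ contributes to \eqref{defect} at least the maximum of $f$ on that coset.

If $F>2n/3$, the two differences adjacent to the maximum give $r(0)-r(p)\ge(n/3)^2$. The proportion of pairs with $q_a\ne q_b$ is at least $1/n$, which suffices. If $n/10\le F\le2n/3$, then $r(0)-r(p)\ge n/10$, and this proportion is at least $1/3$.

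If $F<n/10$, order the group and arrange that $q_1\le\dots\le q_n$. The distinct elements of the interval $[q_a,q_b)$ lie in distinct cosets of $\Z(q_b-q_a)$. For $b-a\ge n/2$, it follows that $r(0)-r(q_b-q_a)\ge b-a-F\ge2n/5$. At least a fifth of all pairs satisfy $|a-b|\ge n/2$.
\end{proof}

\subsection{The main estimate}
In the next proposition, the curve and the group vary along with the representations. All asymptotic notation refers to the given sequence.

\begin{prop}\label{prop:tensor}
Consider a sequence of data $(C,G,U,W)$, where $U$ and $W$ are Lie-irreducible projective representations of dimensions $n\le N$, and $N\to\infty$. We allow $U=W$. Put $X=\eu(\chi_{\End U}\chi_{\End W})$.
\begin{enumerate}
\item We have $\liminf X/N^2>0$.
\item Suppose that $n=N$ and $X=O(N^2)$. Then eventually $C\cong\pp$, and $\End U$ has exactly two singular points: a regular one, $0$, and an irregular one, $\infty$. The connection $\End W$ is singular at $0$ and irregular at $\infty$. Moreover, the slopes of $\End U$ tend to zero, and
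\[
\inv_0\End U=o(N^2),\qquad\dim(\End U)^{T_\infty}=o(N^2).
\]
\end{enumerate}
\end{prop}

\begin{example}\label{ex:sharp}
The order $N^2$ in (1) is best possible. Let $U=W$ be the rank $N$ Kloosterman connection on $\Gm$ with slope $1/N$ at $\infty$ whose monodromy eigenvalues at $0$ are the nontrivial $(N+1)$st roots of unity. It is irreducible and not Kummer induced, so it is Lie-irreducible. For $\End U\otimes\End U$, we have $\irr_\infty=N^3+O(N)$, $\inv_\infty=O(N)$, and $\inv_0=(N^4+N)/(N+1)$. Thus $X=N^2+O(N)$.
\end{example}

\begin{proof}[Proof of Proposition~\ref{prop:tensor}]
Set
\begin{gather*}
D=\int a_U(1-a_W)\,dm,\qquad D'=\int a_W(1-a_U)\,dm,\\
\Delta=\int a_U(1-a_U)\,dm.
\end{gather*}
Then
\begin{equation}\label{split}
\frac X{n^2N^2}=\eu(a_Ua_W)=\eu(a_U)+D=\eu(a_W)+D'.
\end{equation}
In particular,
\begin{equation}\label{bracket}
X/N^2=h(\End U)-2+n^2D.
\end{equation}
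For $a,b\in[0,1]$, we have $a(1-b)+b(1-a)-a(1-a)=(a-b)^2+b(1-b)\ge0$. Hence $\Delta\le D+D'$.

In proving (1), we may pass to a subsequence and assume that $X=O(N^2)$. Then \eqref{scott}, \eqref{split}, and \eqref{bracket} give
\begin{equation}\label{small}
D,\ D',\ \Delta=O(n^{-2}),\qquad h(\End U)=O(1).
\end{equation}

\smallskip
\emph{Step 1: reduction to the irregular case.}
Define $B_\eta$ using $U$. By \eqref{offball}, the integral of $a_W$ outside $B_\eta$ is at most $2nD'/\eta^2$. Therefore
\begin{equation}\label{macro}
\eu(a_Ua_W)\ge\eu(a_W)\ge\eu(b_\eta)-2nD'/\eta^2.
\end{equation}

Suppose that $n$ is bounded and $\limsup\eu(a_Ua_W)\le0$. Then $D'\to0$ by \eqref{scott} and \eqref{split}, and \eqref{macro} contradicts Proposition~\ref{prop:orbifold}. This proves (1) for bounded $n$.

From now on, assume that $n\to\infty$. By \eqref{small} and \eqref{macro}, $\eu(b_\eta)\le o(1)$ for each fixed $\eta$. Proposition~\ref{prop:orbifold} shows that $\End U$ is eventually irregular. In Steps 2--4, $x$ is any irregular point of $\End U$ and $s=s_x$. All estimates are uniform in $x$.

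\smallskip
\emph{Step 2: the exponents of $U$.}
The weights $q_1,\dots,q_n$ of $T_x$ on $U$ are rational characters, defined up to a common translation. Normalize them to have sum zero. They are then permuted by $\gamma$, their largest degree is $s$, and the exponents of $\End U$ are the $q_a-q_b$. Let $r^\tau$ be the function $r$ formed from their restrictions to $T_x^\tau$. We have
\begin{equation}\label{level}
\int\chi_{\End U}(1-a_W)\,d\mu_x^\tau=\frac1{N^2}\sum_p\big(r^\tau(0)-r^\tau(p)\big),
\end{equation}
where $p$ runs over the $N^2$ exponents of $\End W$. The same formula holds with $U$ in place of $W$.

Lemma~\ref{lem:weights}, applied for all $\tau<s$, gives $n^2\Delta\ge sn/30$. Together with \eqref{orbit}, this shows that
\begin{equation}\label{slope}
1/n\le s=O(1/n).
\end{equation}
By \eqref{orbit}, a given nonzero coefficient of a given $t^{-\delta}$ occurs in at most $ns=O(1)$ of the $q_a$. For the same reason, the nonzero coefficients of $t^{-\delta}$ lie on $O(1)$ circles centered at the origin.

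Let $\rho$ be the number of $q_a$ of degree at most $s/2$. At least $1/s$ of the $q_b$ have degree $s$. For such a pair $(a,b)$ and $s/2<\tau<s$, formula \eqref{defect} gives
\[
r^\tau(0)-r^\tau(q_b-q_a)\ge\tfrac12\max(\rho-O(1),0)^2.
\]
Summing over these pairs and integrating in $\tau$, we obtain
\[
n^2\Delta\ge\frac{\rho\,\max(\rho-O(1),0)^2}{4n^2}.
\]
Hence $\rho=O(n^{2/3})$.

Now let $0\le\tau\le s/2$. Each weight of $T_x^\tau$ on $U$ has multiplicity at most $\rho+O(1)=o(n)$. We claim that
\begin{equation}\label{auto}
n\le r^\tau(0)=o(n^2),\qquad r^\tau(p)=o(n)\quad\text{whenever }\deg p>\tau.
\end{equation}
Only the last assertion needs proof. Let $\delta=\deg p$, and let $\alpha\ne0$ and $\alpha_a$ be the coefficients of $t^{-\delta}$ in $p$ and $q_a$. A pair counted by $r^\tau(p)$ satisfies $\alpha_a-\alpha_b=\alpha$.

Circles with different centers meet in at most two points. Thus there are only $O(1)$ such pairs with $\alpha_a\alpha_b\ne0$. If $\alpha_b=0$, there are $O(1)$ choices for $a$. Each determines the restriction of $q_b$ to $T_x^\tau$, and so leaves $o(n)$ choices for $b$. The case $\alpha_a=0$ is symmetric.

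\smallskip
\emph{Step 3: the exponents of $W$.}
Let $\omega(\tau)=\int(1-a_W)\,d\mu_x^\tau$. This is the proportion of exponents of $\End W$ of degree greater than $\tau$, so it is nonincreasing. For $\tau\ge s$, the torus $T_x^\tau$ acts trivially on $\End U$. Hence $\int_s^\infty\omega(\tau)\,d\tau\le D$. By \eqref{small} and \eqref{slope},
\begin{equation}\label{irrW}
\omega(2s)=o(1),\qquad\irr_x\End W=o(N^2).
\end{equation}
Next, integrate the identity $a_W=a_W(1-a_U)+a_Wa_U$ against $\mu_x^\tau$ and average over $s/4<\tau<s/2$. Using \eqref{auto}, we find that
\[
1-\omega(s/4)\le4D'/s+o(1)=o(1).
\]
Thus all but $o(N^2)$ exponents of $\End W$ have degree in $(s/4,2s]$.

\smallskip
\emph{Step 4: the contribution of an irregular point.}
For $y\in C$, let $D_y\ge0$ be the part of $n^2D$ that comes from $\mu_y$ and the $\mu_y^\tau$. Put $\iota=\inv_x\End U\ge1$. We claim that
\begin{equation}\label{wild}
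D_x\ge(1-o(1))\,\iota+\tfrac14-o(1).
\end{equation}
For $\tau<s/4$, Step 3 and \eqref{auto} show that \eqref{level} is at least $(1-o(1))n$. Since $s\ge1/n$, these values of $\tau$ contribute at least $\frac14-o(1)$.

The measure $\mu_x$ contributes $\iota-N^{-2}\inv_x(\End U\otimes\End W)$. Write $\End W=E_1\oplus E_2$, where $E_1$ is the sum of the weight spaces of degree in $(s/4,2s]$. Since $\chi_{\End U}\ge0$,
\[
\inv_x(\End U\otimes E_2)=\int\chi_{\End U}\chi_{E_2}\,d\mu_x\le\iota\dim E_2=o(N^2)\,\iota.
\]
The $T_x$-invariants of $\End U\otimes E_1$ form the space $\bigoplus_p(\End U)_{-p}\otimes(E_1)_p$. By \eqref{auto}, it has dimension $o(nN^2)$. The element $\gamma$ permutes the summands in orbits of length at least $1/(2s)$. Hence $\inv_x(\End U\otimes E_1)\le 2s\cdot o(nN^2)=o(N^2)$. This proves \eqref{wild}.

\smallskip
\emph{Step 5: proof of (1).}
We show that $X/N^2\ge\frac14-o(1)$. This follows from \eqref{bracket} and \eqref{wild} if $h(\End U)\ge1$, if $\End U$ has two irregular points, or if $\iota\ge2$ at some irregular point. We may therefore assume that $h(\End U)=0$, that there is a single irregular point $\infty$, and that $\inv_\infty\End U=1$. The scalars contribute $2g_C$ to $h(\End U)$, so $C\cong\pp$.

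Let $y\ne\infty$ and $\lambda\ne1$. Let $L$ be the regular singular connection of rank one on $\pp\setminus\{y,\infty\}$ with monodromy $\lambda$ at $y$. The only $G$-stable line in $\End U$ is the line of scalars, so $\End U\otimes L$ has no global horizontal sections. Comparing \eqref{EP} for $\End U$ and for $\End U\otimes L$ gives
\[
0\le h(\End U\otimes L)\le-2+\big(\inv_y\End U-\inv_y(\End U\otimes L)\big)+1.
\]
That is,
\begin{equation}\label{twist}
\inv_y(\End U\otimes L)\le\inv_y\End U-1.
\end{equation}

We deduce that every indecomposable formal connection $J$ at $y$ satisfies
\begin{equation}\label{block}
\dim J\cdot\inv_y\End U-\inv_y(\End U\otimes J)\ge\dim J-\inv_yJ.
\end{equation}
If $J$ is irregular, then $\inv_y(\End U\otimes J)=0$, because $\End U$ is regular singular at $y$. If $J$ is a Jordan block with eigenvalue $\lambda\ne1$, filter it by lines and apply \eqref{twist}. If $J$ is a unipotent block, write $\End U=\C\oplus\End_0U$. The first summand contributes $\dim J-1$ to the left side, and the second makes a nonnegative contribution.

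Sum \eqref{block} over the formal summands of $\End W$. This shows that $\mu_y$ contributes at least $1-N^{-2}\inv_y\End W$ to $D_y$. The $\mu_y^\tau$ contribute $n^2N^{-2}\irr_y\End W$. Therefore $D_y\ge N^{-2}c_y(\End W)$. On the other hand, \eqref{EP} and \eqref{irrW} give
\[
\sum_{y\ne\infty}c_y(\End W)\ge2N^2-2-c_\infty(\End W)\ge(1-o(1))N^2.
\]
Substituting into \eqref{bracket}, we obtain $X/N^2\ge-2+\frac54+1-o(1)$, as required.

\smallskip
\emph{Step 6: proof of (2).}
Now $n=N$. At each irregular point $x$ of $\End U$, we have $\inv_x\End U=O(1)$ by \eqref{small} and \eqref{wild}. By \eqref{slope} and \eqref{auto}, we eventually have $N/3\le\irr_x\End U=O(N)$. Since $h(\End U)=O(1)$, formula \eqref{EP} forces $g_C=0$ and allows only one irregular point $\infty$. It also gives
\begin{equation}\label{tame}
1-o(1)\le\sum_y(1-z_y)\le1-\frac1{4N},
\end{equation}
where $y$ runs over the other singular points of $\End U$ and
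\[
z_y=\int a_U\,d\mu_y=N^{-2}\inv_y\End U.
\]

Apply Lemma~\ref{lem:ball} and \eqref{offball} with $\eta=N^{-1/3}$. The bounds on $\Delta$ and $D'$ give
\[
z_y\le1/e_y+o(1),\qquad\int a_W\,d\mu_y\le1/e_y+o(1).
\]
In particular, $\End W$ is singular at each $y$. By \eqref{tame}, either there is one point $y$ and $z_y=o(1)$, or there are two points, both with $e_y=2$.

In the second case, let $\beta_y$ be the value of $a_U$ at the local monodromy. Then $z_y=(1+\beta_y)/2$, so $\beta_y=o(1)$. Since $\beta_y(1-\beta_y)/2\le\Delta$, we get $\beta_y=O(N^{-2})$. This contradicts the upper bound in \eqref{tame}. Hence the first case holds. The remaining assertions follow from \eqref{slope}, \eqref{auto}, and Step 3.
\end{proof}

\section{Connections with bounded index of rigidity}\label{s:main}

\subsection{Reduction to Lie-irreducible representations}
We will prove the following statement for arbitrary curves.

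\begin{thm}\label{thm:proj}
For each $d$, there is an $n_0(d)$ with the following property. Let $V$ be a Lie-irreducible projective representation of a differential Galois group on a curve, with $h(\End V)\le d$ and $\dim V>n_0(d)$. Then the image of the Lie algebra of the group is $\mathfrak{sl}(V)$, $\mathfrak{sp}(V)$, or $\mathfrak{so}(V)$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}]
The group $G$ is reductive, since $V$ is irreducible. Let $V'$ be the $G^\circ$-isotypic component containing $V_0$. Let $G'$ be its stabilizer, with corresponding cover $C'$. The subalgebra of $\End V'$ spanned by $G^\circ$ is isomorphic to $\End V_0$ and is normalized by $G'$. Thus $V_0$ is a projective representation of $G'$. The translates of this subalgebra lie in different diagonal blocks of $\End V$. Hence $\Ind\End V_0$ embeds in $\End V$, and $h_{C'}(\End V_0)\le d$. Theorem~\ref{thm:proj} now applies.

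For the corollary, note that $G$ normalizes the derived group of $G^\circ$. If that group preserves a nonzero bilinear form, the form is unique up to scalars, and so $V^*\cong V\otimes L$. Conversely, such an isomorphism gives an invariant form for the derived group, which rules out $\SL_n$ for $n>2$.
\end{proof}

\subsection{Modules of degree four}
Let $\fh$ be $\mathfrak{sl}(W)$, $\mathfrak{sp}(W)$, or $\mathfrak{so}(W)$, where $N=\dim W\ge10$. There is a standard decomposition $S^2\fh=M_0\oplus M_1\oplus M_2$. Here $M_0$ embeds in $\End W$, while $M_1$ and $M_2$ are irreducible and stable under $\Aut\fh$. Writing $S_{22}$ for the Schur functor of the partition $(2,2)$, their classes are as follows.
\[
\begin{array}{c|c|c}
\fh&M_1&M_2\\\hline
\mathfrak{sl}(W)&\End(S^2W)-\End W&\End(\Lambda^2W)-\End W\\
\mathfrak{sp}(W)&S^4W&S_{22}W-\Lambda^2W\\
\mathfrak{so}(W)&S_{22}W-S^2W&\Lambda^4W
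\end{array}
\]
Their dimensions are of exact order $N^4$.

\begin{lem}\label{lem:module}
Let $V$ be a nontrivial irreducible $\fh$-module other than $W$ and $W^*$. Then the multiplication map $S^2\fh\to\End V$ is injective on $M_1$ or on $M_2$.
\end{lem}

\begin{proof}
In the usual coordinates, take the following pair of roots $(\theta,\beta)$:
\[
(\epsilon_1-\epsilon_N,\ \epsilon_2-\epsilon_{N-1}),\qquad(2\epsilon_1,\ 2\epsilon_2),\qquad(\epsilon_1+\epsilon_2,\ \epsilon_3+\epsilon_4)
\]
in the three cases respectively. The root $\theta$ is the highest root, and the two corresponding copies of $\mathfrak{sl}_2$ commute. Let $\lambda$ be the highest weight of $V$.

If $\langle\lambda,\theta^\vee\rangle\ge2$, then the square $e_\theta^2$ of the root vector acts nontrivially. Otherwise, $V$ is a fundamental exterior power, a primitive exterior power, or a spin module, respectively. In each case, $\langle\lambda,\theta^\vee\rangle=\langle\lambda,\beta^\vee\rangle=1$, so $e_\theta e_\beta$ acts nontrivially. Neither $2\theta$ nor $\theta+\beta$ is a weight of $\End W$. Both elements therefore lie in $M_1\oplus M_2$.
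\end{proof}

\begin{lem}\label{lem:char}
Let $M$ be $M_1$ or $M_2$, and let $g$ lie in a compact subgroup of $\Aut\fh$. All implied constants below are absolute.
\begin{enumerate}
\item Suppose that $g$ is induced by an element of $\PGL(W)$, and put $a=a_W(g)$. Then $\chi_M(g)/\dim M-a^2$ is
\[
O\Big(\frac{a(1-a)}N+\frac{\min\{1-a,\ a+a_W(g^2)+a_W(g^3)\}}{N^2}+\frac{1-a}{N^3}\Big).
\]
\item Otherwise, $\fh=\mathfrak{sl}(W)$ and $\chi_M(g)=O(N^2a_W(g^2)+N)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Represent $g$ by a unitary matrix, taken in the symplectic or orthogonal group in those cases. Let $Np_j$ be the trace of its $j$th power. We may choose the matrix so that $p_1\ge0$, and then $a=p_1^2$. For $j\le4$, we have
\[
|e^{ij\theta}-1-ij\sin\theta|=O(1-\cos\theta).
\]
Averaging over the eigenvalues gives $1-p_j=O(1-a)$.

By the table, $\chi_M(g)$ is a fixed linear combination of terms $N^k\pi$. Here $\pi$ is a product of $k$ of the $p_j$ or their conjugates, and the possibilities are:
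\begin{itemize}
\item $k=4$ and $\pi=p_1^4$;
\item $k=3$ and $\pi=p_1^2p_2$ or its conjugate;
\item $k=2$, with both factors of index at most $3$;
\item $k=1$.
\end{itemize}
Setting every $p_j$ equal to $1$ gives $\dim M$. Thus $\chi_M(g)-a^2\dim M$ is the same linear combination of the $N^k(\pi-a^2)$. The term with $k=4$ vanishes, and the terms with $k=3,2,1$ give the three stated bounds.

(2) We have $g(Z)=-\beta Z^t\beta^{-1}$ with $\beta$ unitary, and $g^2$ is conjugation by $\beta(\beta^t)^{-1}$. Let $Y$ be $W$, $S^2W$, or $\Lambda^2W$, and let $\beta_Y$ be the operator induced by $\beta$. The map $Z\mapsto\beta_YZ^t\beta_Y^{-1}$ on $\End Y$ has trace $\Tr(\beta_Y^t\beta_Y^{-1})$. The absolute value of this trace is $|\chi_Y(g^2)|\le N^2a_W(g^2)+N$. The map intertwines the action of $\fh$ with its twist by $g$, and its square is $g^2$. By Schur's lemma, it agrees with $g$ up to sign on each irreducible summand of $\End Y$. The claim follows from the table.
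\end{proof}

\subsection{Proof of Theorem~\ref{thm:proj}}
Consider a sequence of nonclassical examples with $\dim V\to\infty$. We show that $h(\End V)\to\infty$ along a subsequence.

Replace $G$ by its image in $\PGL(V)$, and let $\fh=\fh_1\oplus\dots\oplus\fh_k$ be the decomposition of its Lie algebra into simple ideals. Then $V=V_1\otimes\dots\otimes V_k$, and $G$ permutes the subalgebras $\End V_i$ of $\End V$. After passing to a subsequence, we are in one of four cases.

\smallskip
\emph{Case 1: $k=1$ and $\fh$ is fixed.}
Let $\theta$ be the highest root and $\lambda$ the highest weight of $V$. Then $\ell=\langle\lambda,\theta^\vee\rangle\to\infty$. Since $e_\theta^\ell$ acts nontrivially on $V$, the Cartan component $M\subset S^\ell\fh$ embeds $G$-equivariantly in $\End V$.

Fix a maximal compact subgroup of $\Aut\fh$. Let $v$ range over the orbit of a unit highest root vector under its identity component. By Schur's lemma, the average of the projections onto the vectors $v^{\otimes\ell}$ is $\mathrm{id}_M/\dim M$. This gives the coherent state formula (see \cite{Sim80})
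\[
\frac{\chi_M(g)}{\dim M}=\int\langle gv,v\rangle^\ell\,dv.
\]
The lines $\C v$ form an irreducible projective variety that spans $\fh$. An automorphism fixing all of them is scalar, and hence trivial. So for $g\ne1$, we have $|\langle gv,v\rangle|<1$ for almost all $v$. By Dini's theorem, $\int|\langle gv,v\rangle|^\ell dv\to0$ uniformly outside any neighborhood of $1$.

Apply Proposition~\ref{prop:orbifold} to $U=\fh$, and use \eqref{mono}. We obtain $h(M)/\dim M\ge\kappa/2-o(1)$ for a fixed $\kappa>0$. Thus $h(M)\to\infty$.

\smallskip
\emph{Case 2: $k\to\infty$ and the $\dim V_i$ are bounded.}
Choose one pair $(\kappa,\eta)$ for which Proposition~\ref{prop:orbifold} applies to every $V_i$, viewed as a projective representation of its stabilizer. Let $f(g)$ be the proportion of indices $i$ such that $g$ fixes $i$ and lies in the set $B_\eta$ defined by $V_i$. Then $kf$ is a sum of functions $\Ind b_\eta$, one for each orbit of indices. By \eqref{ind}, $\eu(f)\ge\kappa/(2k)$.

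The number $a_V(g)$ is a product over the cycles of $g$ on the indices. A cycle of length $l\ge2$ contributes at most $4^{1-l}\le2^{-l}$. A fixed index not counted by $f$ contributes at most a constant less than $1$, by \eqref{offball}. Hence there is a fixed $\xi<1$ such that
\[
a_V\le\xi^{k(1-f)}\le\xi^k+(1-\xi^k)f,
\]
the second inequality holding by convexity. By \eqref{mono}, $\eu(a_V)\ge\kappa/(4k)$ for large $k$. Since $\dim V\ge2^k$, formula \eqref{scott} gives $h(\End V)\to\infty$.

\smallskip
In the other two cases, we construct subgroups $G''\subset G'\subset G$ of finite index, with $[G':G'']\le2$ and corresponding curves $C''\to C'\to C$. We also construct a representation $M$ of $G'$ and Lie-irreducible projective representations $U$ and $W$ of $G''$, with $\dim U\le\dim W=N\to\infty$. Write $K'=K\cap G'$ and $K''=K\cap G''$, and define $X$ on $C''$ as in Proposition~\ref{prop:tensor}. These data will have the following properties.
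\begin{enumerate}
\item[(a)] We have $h_{C'}(M)\le h_C(\End V)$ and $M^{G''}=0$.
\item[(b)] For some fixed $c>0$, we have $h_{C''}(M)\ge cX-O(N^2)$. If $X=O(N^2)$, then $h_{C''}(M)\ge cX-o(N^2)$.
\item[(c)] Suppose that $G''\ne G'$, and let $\sigma$ be the covering involution of $C''$. Then $\sigma^*\End U\cong\End W$, and $\chi_M(g)=O(N^2a_U(g^2)+N)$ for $g\in K'\setminus K''$.
\end{enumerate}

\smallskip
\emph{Case 3: $k\ge2$ and $\max\dim V_i\to\infty$.}
Let $W$ be a factor of largest dimension, and let $U$ be any other factor. Let $G'$ be the stabilizer of this unordered pair and $G''$ the stabilizer of the ordered pair. Put $M=\End_0U\otimes\End_0W\subset\End V$. The translates of $M$ are linearly independent, which gives (a).

By \eqref{split}, $\eu(\chi_{\End U})$ and $\eu(\chi_{\End W})$ are both at most $X/4$ once $X>0$. Hence
\[
h_{C''}(M)=X-\eu(\chi_{\End U})-\eu(\chi_{\End W})+2g_{C''}-2\ge X/2-2,
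\]
which gives (b). An element $g$ that exchanges the two factors has trace $\chi_{\End_0U}(g^2)$ on $M$. This gives (c).

\smallskip
\emph{Case 4: $k=1$ and the rank of $\fh$ tends to infinity.}
Here $\fh$ is classical. Let $U=W$ be its natural module, and let $M\subset\End V$ be the module given by Lemma~\ref{lem:module}. Put $G'=G$, and let $G''$ be the subgroup that acts on $\fh$ through $\PGL(W)$. Property (a) is clear. Property (c) follows from Lemma~\ref{lem:char}(2) and the identity $\End W=\C\oplus\mathfrak{sl}(W)$.

To prove (b), we work on $C''$. By \eqref{scott} and \eqref{split},
\[
\int a_W(1-a_W)\,dm\le\frac X{N^4}+\frac2{N^2},\qquad\int(1-a_W)\,dm\le\frac X{N^4}+2.
\]
Integrating Lemma~\ref{lem:char}(1) gives
\[
\frac{h_{C''}(M)}{\dim M}\ge(1-o(1))\frac X{N^4}-O(N^{-3})-O(N^{-2})\,I,
\]
where
\[
I=\int\min\{1-a_W(g),\ a_W(g)+a_W(g^2)+a_W(g^3)\}\,dm.
\]
The bound $I\le X/N^4+2$ proves the first part of (b).

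If $X=O(N^2)$, then Proposition~\ref{prop:tensor}(2) applies. The only contributions to $I$ come from $\mu_0$, from $\mu_\infty$, and from the $\mu_\infty^\tau$ with $\tau$ less than the slope of $\End W$. The first two are $o(1)$ by Lemma~\ref{lem:powers}. The last is $o(1)$ because the slope tends to zero. This proves the second part of (b).

\smallskip
\emph{Conclusion of Cases 3 and 4.}
We may assume that either $X/N^2\to\infty$ or $X=O(N^2)$. By Proposition~\ref{prop:tensor}(1) and (b), we have $X\to\infty$ and $h_{C''}(M)\ge(c-o(1))X$. If $G''=G'$, the result follows from (a).

Otherwise, let $m'$ be the measure attached to $C'$. Formula \eqref{ind} gives
\[
h_{C'}(M)=\tfrac12h_{C''}(M)-\int_{K'\setminus K''}\chi_M\,dm'.
\]
It remains to show that the integral is $o(X)$. The only measures that give mass to $K'\setminus K''$ are the $\mu_x$ at the branch points of $C''\to C'$, and each gives mass $\frac12$. Since $X/N^4\ge2g_{C''}-2$, the Riemann--Hurwitz formula bounds the total mass by $2+X/(2N^4)$. By (c), the integral is $O(N^2+X/N^2)$. This suffices if $X/N^2\to\infty$.

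Suppose finally that $X=O(N^2)$, and apply Proposition~\ref{prop:tensor}(2). The singular points of $\End W\cong\sigma^*\End U$ are $\sigma(0)$ and $\sigma(\infty)$, and only the second is irregular. Hence $\sigma$ fixes $0$ and $\infty$, and their images are the two branch points.

Let $E=\Ind_{G''}^{G'}\End U$. Then $\chi_E\ge0$ and $N^2a_U(g^2)\le\chi_E(g^2)$. At the image of $0$, the connection $E$ is regular singular and has $o(N^2)$ invariants. At the image of $\infty$, its slopes tend to zero and it has $o(N^2)$ zero exponents. By Lemma~\ref{lem:powers}, $\int\chi_E(g^2)\,d\mu_x=o(N^2)$ at both points. Property (c) now shows that the integral is $o(N^2)$, which is $o(X)$. \qed

\section{Rigid $G_2$-connections}\label{s:g2}

We now prove Theorem~\ref{thm:g2}. Let $\fg$ be the Lie algebra of $G_2$. Recall that the nonzero weights of $V$ are the six short roots.

Let $x$ be a point at which some nonzero slope has numerator different from $1$, and let $s$ be the largest slope at $x$. The semisimple element $\gamma_s$ normalizes a maximal torus of the centralizer of $T_x$ \cite[Theorem 7.5]{Ste68}. This is a maximal torus of $G_2$. Let $\ft$ be its Lie algebra, and let $w$ be the image of $\gamma_s$ in the Weyl group.

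The exponent of a weight $\alpha$ is $\alpha(Q)$, where $Q=\sum_\delta Z_\delta t^{-\delta}$ has coefficients in $\ft$. Each nonzero $Z_\delta$ is an eigenvector of $w$ whose eigenvalue has order equal to the denominator of $\delta$. Put $Z=Z_s$. A nonzero element of $\ft$ vanishes on at most one pair of opposite roots. If $w$ has order $3$ or $6$, then $Z$ and its complex conjugate span $\ft$, so $Z$ vanishes on no root.

Suppose that $V$ is rigid. Since $\End V$ contains $\Lambda^2V=V\oplus\fg$, formula \eqref{EP} gives
\begin{equation}\label{g2sums}
\sum_yc_y(V)=14,\qquad\sum_yc_y(\fg)=28.
\end{equation}
Every nontrivial conjugacy class of $G_2$ has dimension at least $6$. The classes of dimension $6$ consist of the long root elements and of the elements of order $3$ with centralizer $\SL_3$. For these, $g-1$ has rank $2$ and $6$ on $V$, respectively. An irregular point has $c_y(\fg)>10$. Thus every singular point satisfies $c_y(\fg)\ge6$, and equality implies that $c_y(V)\in\{2,6\}$.

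\smallskip
\emph{The case $w^2=1$.} All slopes at $x$ lie in $\frac12\Z$, so $s\ge3/2$. Since $c_x(\fg)\ge10s+10$, formula \eqref{g2sums} forces $s=3/2$ and leaves no room for another singular point. Thus $c_x(V)=14$, $c_x(\fg)=28$, and $wZ=-Z$.

If $Z$ vanishes on no short root, then $c_x(V)\ge15$. So $Z$ vanishes on a pair $\pm\beta$ of short roots. If $\beta(Q)=0$, then $c_x(V)\le6+7=13$. If $\beta(Q)\ne0$, then $\irr_x\fg\ge16$ and $\inv_x\fg\le\dim\ft^w\le1$, so $c_x(\fg)\ge29$. Each possibility is a contradiction.

\smallskip
\emph{The case where $w$ has order $3$ or $6$.} All nonzero slopes at $x$ equal $s$, which has denominator $3$ or $6$. Since $\ft^w=0$, we have $c_x(\fg)=12s+14$. The numerator of $s$ is not $1$, so \eqref{g2sums} leaves $s\in\{2/3,\,5/6,\,7/6\}$.

If $s=5/6$, the other points must contribute $4$ to the second sum, which is impossible. If $s=2/3$, there is exactly one other singular point $y$, and $c_y(\fg)=6$. Then $c_x(V)\in\{10,11\}$ and $c_y(V)\in\{2,6\}$, so the first sum is not $14$. Hence $s=7/6$, and there is no other singular point.

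\smallskip
Conversely, suppose that $x$ is the only singular point and that $s=7/6$. Then $w$ has order $6$, and the weights of $V$ take seven distinct values on $Z$. Thus $\End V$ has $42$ exponents of degree $7/6$, and its irregularity is $49$. The formal monodromy has two orbits on the weight spaces of $V$, so $\inv_x\End V=2$. Formula \eqref{EP} gives
\[
h(\End V)=2-98+(49+49-2)=0,
\]
and $V$ is rigid. \qed

\end{document}
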